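\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\G{\mathcal G}
\newcommand\qed{\vrule height5pt width5pt}
\newcommand\pf[1]{\medskip\noindent{\bf #1:} }
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Diagonal Stripe Phases of the Falicov-Kimball Model at Positive Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Falicov-Kimball model on $\Z^d$, $d\ge2$, at strong coupling. For every rational density $p/q$ between $1/3$ and $2/3$ we prove a Peierls estimate for the configurations that are constant on diagonal planes and most homogeneous across them. In an interval of chemical potentials these configurations give rise to all the periodic Gibbs states at low temperature. The threshold for the coupling does not depend on $q$. Although the Peierls constant is exponentially small in $q$, the order survives up to temperatures of order $1/q$. This determines the periodic Gibbs states along the whole staircase of densities, except on a set of chemical potentials whose measure is exponentially small in the inverse temperature.
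\end{abstract}

\newpage

The Falicov-Kimball model describes spinless electrons that move on a lattice in the field of static ions. An ion configuration is a function $S:\Z^d\to\{0,1\}$, and for given $S$ the electrons have the Hamiltonian
\begin{equation}
H=\sum_{|x-y|=1}c_x^\dagger c_y-U\sum_x S_x\,c_x^\dagger c_x .
\end{equation}
We take $d\ge2$ and $U$ large and positive. (Our $U$ is four times that of \cite{hk}.) The ions feel one another only through the electrons, and the problem is to find the patterns that this indirect force produces. The survey \cite{gu} describes the rigorous results.

Most of those results concern ground states of the neutral model, which has as many electrons as ions. At density $1/2$ the ions form a checkerboard \cite{bs,kl}. On the line, Lemberger \cite{lem} found the ground state at each rational density, for $U$ above a threshold that grows with the denominator. Micheletti, Harris and Yeomans \cite{mhy} argued from the leading order of each interaction that these states form a complete devil's staircase. On the square lattice the ground states are periodic at densities $1/3$, $1/4$ and $1/5$ \cite{gjl,k}, while phase separation occurs between $1/5$ and $1/4$ \cite{ksep}. The work closest to ours is that of Haller and Kennedy \cite{hk}. They proved that for $d=2$, $p/q\in[1/3,2/5]$ and $U\ge U(q)$, the ground state consists of diagonal stripes spaced as in Lemberger's solution.

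Much less is known at positive temperature. Long range order has been established for the checkerboard \cite{kl} and for a few phases of small period \cite{dff,mm,ms}. For densities in $(1/3,2/5)$, Haller and Kennedy left open both the Peierls estimate and the existence of several Gibbs states. We solve this problem for all rational densities in $[1/3,2/3]$ and all $d\ge2$, with a condition on $U$ that does not involve $q$.

The main issue is how low the temperature has to be. Competing stripe patterns are told apart only by processes in which an electron makes of order $q$ hops. The Peierls constant is therefore exponentially small in $q$, and the usual form of Pirogov-Sinai theory would ask for an exponentially large inverse temperature $\beta$. There is a physical reason to expect much better. A stripe cannot bend or end without creating a defect of energy of order $U^{-3}$, whatever $q$ is. Stripes should thus be straight over lengths $e^{c\beta/U^3}$, and over such a length even a tiny energy per site adds up. This suggests that period $q$ is stable as soon as $\beta/U^3$ exceeds a multiple of $q\log U$, which is what we prove.

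For $\rho=p/q$ in lowest terms let $w^\rho_k=\lfloor k\rho\rfloor-\lfloor(k-1)\rho\rfloor$. This is the most homogeneous word of density $\rho$. Let $\G_\rho$ be the set of configurations
\[
G_x=w^\rho_{\epsilon\cdot x+k},\qquad \epsilon\in\{\pm1\}^d,\quad k\in\Z .
\]
It has $2^{d-1}q$ elements if $q\ge3$ and two if $q=2$. The lattice symmetries permute them transitively.

In the grand canonical ensemble a configuration with $N$ ions has the weight $e^{\beta\mu_iN}\,{\rm Tr}\,e^{-\beta(H-\mu_eN_e)}$, where $N_e$ counts electrons. We always assume
\[
-3U/4\le\mu_e\le-U/4 .
\]
Then $\mu_e$ lies well inside the spectral gap, so the system is neutral up to a density of order $e^{-\beta U/8}$. The weight is then the Boltzmann factor of an exponentially decaying interaction between the ions, which is recalled in the appendix. By a Gibbs state we mean a DLR measure for this interaction. We measure the chemical potential by
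\[
\lambda=\mu_e+\mu_i+U+2dU^{-1}-(28d^2-14d)U^{-3},
\]
and we put $J=[-U^{-3}/2,\,U^{-3}/2]$. All constants depend only on $d$, and $c,C>0$ may change from line to line.

\begin{theorem}\label{main}
There are constants $U_0$, $C_0$ and $c$ such that the following holds for $U\ge U_0$. To each rational $\rho=p/q\in[1/3,1/2]$ belongs a closed interval $I_\rho\subset J$ of length at least $2U^{-3q}$. These intervals have disjoint interiors and are ordered like the densities. Suppose that $\delta>0$, that $[\lambda-\delta,\lambda+\delta]\subset I_\rho$, and that
\begin{equation}\label{temp}
\beta\ge C_0U^3\,\bigl(q\log U+\log\delta^{-1}\bigr).
\end{equation}
Then for each $G\in\G_\rho$ there is a Gibbs state $\nu_G$ with
\begin{equation}\label{close}
\nu_G(S_x\ne G_x)\le e^{-c\beta/U^3}\qquad\mbox{for all }x .
\end{equation}
It has the same lattice symmetries as $G$, and its covariances of local functions decay exponentially. Every periodic Gibbs state is a convex combination of the $\nu_G$.
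\end{theorem}

At the midpoint of $I_\rho$ it is enough that $\beta\ge4C_0\,q\,U^3\log U$. At a fixed temperature the theorem therefore produces all periods up to a multiple of $\beta/(U^3\log U)$. These account for nearly all of $J$.

\begin{theorem}\label{stair}
Let $U\ge U_0$ and $\beta\ge CU^3\log U$. The set of $\lambda\in J$ for which no pair $\rho,\delta$ satisfies the hypotheses of Theorem \ref{main} has Lebesgue measure at most $e^{-c\beta/U^3}$.
\end{theorem}

The symmetry $(S,\mu_e,\mu_i)\mapsto(1-S,-U-\mu_e,-U-\mu_i)$ (see \cite{gu}) carries both theorems over to densities in $[1/2,2/3]$. As a byproduct, our Peierls estimate contains the ground state theorem of \cite{hk} and its conjectured extension up to density $1/2$.

\begin{corollary}\label{ground}
Let $U\ge U_0$ and $\rho=p/q\in[1/3,2/3]$. On a torus whose side $L\ge4q$ is a multiple of $q$, the neutral ground states of density $\rho$ are exactly the elements of $\G_\rho$.
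\end{corollary}

For $d=2$ we expect that the linear dependence on $q$ in (\ref{temp}) is optimal, and that longer periods melt into a floating phase, as in \cite{vb}. We do not prove this. We also say nothing about nonperiodic Gibbs states.

Here is an outline of the proof. Through fourth order in $1/U$ the energy penalizes three kinds of local defects, and a region without defects is striped. For $d=2$ this is due in another form to Kennedy \cite{k} and Watson \cite{wat}. On stripes the energy is one dimensional, by the projection of walks used in \cite{hk}. Instead of cutting and gluing strips as is done there, we compare the energy at each site with a one dimensional energy of the row through that site. The two differ only near defects.

In one dimension we show that reversing a segment lowers the energy of any unbalanced word. Such reversals appear in \cite{hk}, and in work on continuants going back to \cite{mst}. We sum the change in energy to all orders, which makes $U_0$ independent of $q$. A standard device from ergodic optimization then turns the energy into a sum of nonnegative terms, an $m$-potential in the language of \cite{hs}.

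Finally we run a contour argument on blocks of side $e^{c\beta/U^3}$, much as the time direction is blocked in quantum Pirogov-Sinai theory \cite{bku}. A block has an enormous number of states, and many of them cost very little energy per site. The key observation is that a configuration can be rebuilt, layer by layer, from a set of sites no more numerous than a multiple of its defects. Misplaced stripes therefore carry no entropy of their own.

\pf{Proof of Theorem \ref{main}}
Write $(\theta_xS)_y=S_{x+y}$ and $Q_n=[-n,n]^d\cap\Z^d$. A \emph{potential} is a function $f$ of $S$ whose dependence on distant sites decays exponentially. It stands for the Hamiltonian $\sum_xf(\theta_xS)$. We write $f\sim f'$ if $f$ and $f'$ have the same mean on every periodic configuration. In that case they have the same mean in every translation invariant measure. By periodizing in large boxes one sees that they also assign the same energy change to every modification of finitely many sites. Hence they have the same Gibbs states.

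The appendix shows that the ions are governed by the potential $h+h^{\rm th}$, where
\begin{equation}\label{walks}
\begin{gathered}
h=\sum_{n\ {\rm even}}U^{1-n}h_n-(U+\mu_e+\mu_i)S_0,\\
h_n=\frac1n\sum_\gamma(-1)^{m(\gamma)}\binom{n-2}{m(\gamma)-1}.
\end{gathered}
\end{equation}
The last sum is over closed nearest neighbor walks of $n\ge2$ steps from the origin, and $m(\gamma)$ is the number of times $1,\dots,n$ at which the walk is on an ion. Thus $|h_n|\le(4d)^n$. For a family of functions $f_X$, with $f_X$ depending on the sites of a connected set $X\ni0$, put $\|f\|_*=\sum_Xe^{|X|/4}\|f_X\|_\infty$. The thermal correction is the sum of such a family, and
\begin{equation}\label{thermal}
\|h^{\rm th}\|_*\le CUe^{-\beta U/8}.
\end{equation}

A \emph{defect} is a pair of adjacent ions, an empty plaquette, or three consecutive empty sites on a lattice line. A \emph{defect site} is a site of a defect, and $D(S)$ is the indicator that the origin is one. Let $2\chi_1$, $4\chi_2$ and $3\chi_3$ be the numbers of defects of the three kinds that contain the origin, so that $D\le4(\chi_1+\chi_2+\chi_3)$. The appendix evaluates the two lowest orders, with the result
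\begin{equation}\label{low}
h\sim{\rm const}+2U^{-1}\chi_1+U^{-3}(16\chi_2+4\chi_3+\chi_4)+\sum_{n\ge6}U^{1-n}h_n-\lambda S_0 .
\end{equation}
Here $\chi_4$ depends only on $Q_2$, and $|\chi_4|\le C\sum_{x\in Q_2}\chi_1\circ\theta_x$.

\begin{lemma}\label{geom}
{\rm(a)} If $n\ge1$ and $Q_{4dn}$ contains no defect site, there are $\epsilon\in\{\pm1\}^d$ and a word $w$ such that $S_x=w_{\epsilon\cdot x}$ on $Q_n$.

{\rm(b)} There is a fixed rule that gives $S_x$ in terms of the values of $S$ at $y=x-e_2$, $y-e_2$ and $y\pm e_1$, and is correct whenever $x+Q_2$ contains no defect site.
\end{lemma}

\pf{Proof}
Call an empty site with an empty neighbor a wall site. Let $x$ be a wall site with no defect site in $x+Q_1$, and let $y=x+\epsilon_ie_i$ be empty. Then $x-\epsilon_ie_i$ and $y+\epsilon_ie_i$ are occupied. Let $j\ne i$. Exactly one of $x+e_j,y+e_j$ is occupied, and exactly one of $x-e_j,y-e_j$. Also, at least one of $x\pm e_j$ and at least one of $y\pm e_j$ are occupied. So for some sign $\epsilon_j$ the sites $x+\epsilon_je_j$ and $y-\epsilon_je_j$ are empty and the other two are occupied. Thus $x$ has exactly one empty neighbor $x+\epsilon_j(x)e_j$ in each direction $j$, and each such neighbor has the sign vector $-\epsilon(x)$.

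This proves (b). If $y$ is occupied, then $x$ is empty. If $y$ and $y-e_2$ are empty, then $x$ is occupied. In the remaining case $x$ is empty exactly when one of $y\pm e_1$ is.

For (a), let $x\in Q_n$ be a wall site with sign vector $\epsilon$. Two sites of a cube with the same value of $\epsilon\cdot y$ can be joined inside the cube by steps that are alternately of the form $\epsilon_ie_i$ and $-\epsilon_je_j$. Hence every site of $Q_{4dn-2}$ in the double layer $\{y:\epsilon\cdot(y-x)\in\{0,1\}\}$ is a wall site with sign vector $\pm\epsilon$.

Suppose that a wall site $x'\in Q_n$ has sign vector $\epsilon'\ne\pm\epsilon$. Some vector $\xi=\epsilon_ie_i-\epsilon_je_j$ has $\epsilon\cdot\xi=0$ and $\epsilon'\cdot\xi=\pm2$. Then $x+k\xi$ lies in both double layers for some $|k|\le dn$, which is impossible. So all wall sites in $Q_n$ have sign vector $\pm\epsilon$ for a single $\epsilon$. (If there are none, take any $\epsilon$.) The bonds of $Q_n$ between the layers $\epsilon\cdot x=k$ and $\epsilon\cdot x=k+1$ are then either all empty at both ends, or all occupied at exactly one end. Following paths from the origin, we find that $S_x$ depends only on $\epsilon\cdot x$. \qed

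\medskip
Fix $\rho=p/q\in[1/3,1/2]$. For a word $w\in\{0,1\}^\Z$ define
\[
b(w)=\sum_{n=1}^q{\rm dist}\bigl(w_0+\dots+w_{n-1},\,[\lfloor n\rho\rfloor,\lceil n\rho\rceil]\bigr).
\]
This is an integer, and it vanishes on all translates of $w^\rho$ and of its reflection. Conversely, suppose that $b$ vanishes on every window of length $q$ in a word of length at least $2q$. Each window has $p$ ones, so the word has period $q$. In its periodic extension choose $k$ to maximize $w_1+\dots+w_k-k\rho$. The next $n\le q$ letters have sum at most $n\rho$, hence exactly $\lfloor n\rho\rfloor$. So the word is a factor of $w^\rho$. In particular the reflection of $w^\rho$ is one of its translates.

We regard any function of words as a function of $S$ by evaluating it on the row $w_k=S_{ke_1}$.

\begin{lemma}\label{cube}
Let $n\ge q$. If $S$ agrees on $Q_n$ with no element of $\G_\rho$, then $Q_{Cn}$ contains a defect site or at least $n$ sites $x$ with $b(\theta_xS)\ge1$.
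\end{lemma}

\pf{Proof}
If there is no defect site, Lemma \ref{geom} gives $S_x=w_{\epsilon\cdot x}$ on $Q_{(d+1)n}$, and we may take $\epsilon_1=1$. The restriction of $w$ to $[-dn,dn]$ is not a factor of $w^\rho$. So it contains a window, starting at some $j$, on which $b\ge1$. The same window starts at each of the sites $(j-\epsilon_2k)e_1+ke_2$ with $0\le k<n$. \qed

\medskip
We turn to the one dimensional problem. Let $\hat h_n(w)$ be the value of $h_n$ on the configuration $x\mapsto w_{x_1+\dots+x_d}$. It depends on $n+1$ consecutive letters and is invariant under reflection. Lemma \ref{geom} gives
\begin{equation}\label{row}
|h_n-\hat h_n|\le2(4d)^n\sum_{x\in Q_{2dn}}D\circ\theta_x .
\end{equation}
Projecting walks by $x\mapsto x_1+\dots+x_d$ writes $\sum_nU^{1-n}\hat h_n$ as a sum over closed walks on $\Z$. For words $A$ and $B$ that are infinite to the right, let $\tilde AB$ be the reflection of $A$ followed by $B$. Let $\mathcal E(A,B)=\mathcal E(B,A)$ be the total weight of the closed walks, with any starting point, that cross the bond between $\tilde A$ and $B$. Call a word \emph{admissible} if it contains neither $11$ nor $000$. The next lemma is proved in the appendix.

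\begin{lemma}\label{exchange}
Let $1u1$ and $0u0$ be admissible words of length $n$. If $A,A',B,B'$ begin with $1$, $0$, $u1$, $u0$ respectively, then
\[
\mathcal E(A,B')+\mathcal E(A',B)-\mathcal E(A,B)-\mathcal E(A',B')\le-c\,U^{3-2n}.
\]
\end{lemma}

Put $v=\sum_{n\ge6}U^{1-n}\hat h_n$ and
\[
f_\lambda=U^{-3}\bigl(2\cdot{\bf1}[w_0w_1=11]+{\bf1}[w_0w_1w_2=000]\bigr)+v-\lambda w_0 .
\]
Let $\lambda\in J$, $0\le\tau\le U^{-3q}$ and $f=f_\lambda-\tau b$. A \emph{minimizer} of $f$ is a shift invariant probability measure $P$ for which the mean $P(f)$ takes its least value $f_*$.

We use the following construction, known as the Ma\~n\'e-Conze-Guivarc'h lemma \cite{bousch,clt}. After translating its terms, we may assume that $f$ depends only on $w_0,w_1,\dots$. Its oscillation ${\rm var}_kf$ among words with given $w_0,\dots,w_{k-1}$ is at most $C2^{-k}$. Define
\[
\sigma(w)=\inf_y\sum_{j=0}^{|y|-1}(f-f_*)\bigl(\theta^j(yw)\bigr),
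\]
where $y$ runs over finite words and $\theta$ is the shift. With $yyy\cdots$ in place of $yw$ the sum would be nonnegative, so $\sigma\ge-\sum_k{\rm var}_kf$. Also ${\rm var}_k\sigma\le C2^{-k}$. Appending $w_0$ to $y$ shows that $\sigma(\theta w)\le\sigma(w)+f(w)-f_*$. Hence $\phi=f-f_*+\sigma-\sigma\circ\theta$ satisfies
\begin{equation}\label{sub}
\phi\sim f-f_*,\qquad\phi\ge0,\qquad{\rm var}_k\phi\le C2^{-k}.
\end{equation}
It follows that $\phi$ vanishes on the support of every minimizer.

For a density $r$ let $\bar b(r)=\sum_{n\le q}{\rm dist}(nr,[\lfloor n\rho\rfloor,\lceil n\rho\rceil])$. This function vanishes at $\rho$ and has Lipschitz constant at most $q^2$. By Jensen's inequality, every invariant $P$ of density $r$ has $P(b)\ge\bar b(r)\ge|r-\rho|$.

\begin{lemma}\label{balanced}
Every minimizer $P$ of $f$ is supported on admissible words. If $P$ has density $r$, then $P(b)=\bar b(r)$.
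\end{lemma}

\pf{Proof}
Since $f$ is equivalent to its reflection, the average $\phi^s$ of $\phi$ and its reflection also satisfies $0\le\phi^s\sim f-f_*$. So $\phi^s$ vanishes on the support $\Omega$ of $P$, and no finite modification lowers the energy of a word in $\Omega$.

Removing one ion from a pair $11$ creates at most one triple $000$. Filling the middle of $000$ creates no pair. Either move lowers the sum of the first term of $f_\lambda$ by at least $U^{-3}$, and changes the rest of the energy by at most $|\lambda|+CU^{-5}+q^2\tau<U^{-3}$. So the words of $\Omega$ are admissible.

We claim that any two factors of words of $\Omega$ with a common length $n\le q$ have sums that differ by at most one. We use \cite[Proposition 2.1.3]{lot}: if a set of binary words is closed under taking factors and violates this balance property, then it contains $1u1$ and $0u0$ for some palindrome $u$. If the claim fails, $\Omega$ therefore contains words $\tilde AB$ and $\tilde B'A'$ with $A,A',B,B'$ as in Lemma \ref{exchange} and $n\le q$. Admissibility forces $|u|\ge2$. Let $B_M$ and $B'_M$ be the prefixes of length $M$, and reverse a middle segment as follows:
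\[
\tilde A\,B_M\tilde B'_M\,A'\ \longrightarrow\ \tilde A\,B'_M\tilde B_M\,A' .
\]
We compute the change in energy in two ways as $M\to\infty$.

First use $\phi^s$. The terms farther than $M/2$ from both cuts cancel up to $o(1)$, by reflection invariance. The other terms add up to $o(1)$ before the reversal and are nonnegative after it. So the change is at least $-o(1)$.

Now use $f$. The two letters on either side of each cut are unchanged. So the reversal does not change the number of ions, the first term of $f_\lambda$, or the sums of $\hat h_2$ and $\hat h_4$, whose walks cover at most three sites. The sum of $v$ thus changes by the left side of Lemma \ref{exchange} plus $o(1)$. The sum of $\tau b$ changes by at most $2q^3\tau$. The total is at most $-cU^{3-2q}+2q^3U^{-3q}+o(1)$, which is negative for large $M$ once $U_0$ is large. This contradiction proves the claim.

Each window sum in $b$ thus takes at most two consecutive values on $\Omega$. The distance to an interval with integer endpoints is affine between consecutive integers, so Jensen's inequality is an equality. \qed

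\medskip
Let $P_\rho$ be the uniform measure on the translates of $w^\rho$, and define
\[
I_\rho=\{\lambda\in J:\ P_\rho\mbox{ minimizes }f_\lambda\}.
\]
This is a closed interval. If $\lambda\in I_\rho$ and $\lambda'\in I_{\rho'}$, adding the two minimality inequalities gives $(\lambda-\lambda')(\rho-\rho')\ge0$.

\begin{lemma}\label{plateau}
{\rm(a)} $I_\rho$ has length at least $2U^{-3q}$. The two ends of $J$ lie in $I_{1/3}$ and $I_{1/2}$.

{\rm(b)} If $[\lambda-\delta,\lambda+\delta]\subset I_\rho$ and $\tau=\min(U^{-3q},\delta/q^2)$, then $P_\rho$ minimizes $f_\lambda-\tau b$.
\end{lemma}

\pf{Proof}
Let $P$ minimize $f_\lambda-\tau b$, where $0\le\tau\le U^{-3q}$, and let $r$ be its density. By admissibility, $00$ has frequency $1-2r$ and $101$ has frequency $3r-1$. The average of $\hat h_n$ over six consecutive translates depends on $n+6$ letters. It equals $P_{1/2}(\hat h_n)$ if these letters contain no $00$, and $P_{1/3}(\hat h_n)$ if they contain no $101$. Summing over $n$ gives
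\[
|P(v)-P_{r_0}(v)|\le CU^{-5}|r-r_0|\qquad\mbox{for }r_0=1/3,\ 1/2 .
\]
Since $P(b)=\bar b(r)$ and $P_{r_0}(b)\ge\bar b(r_0)$, we obtain
\[
0\ge P(f)-P_{r_0}(f)\ge\lambda(r_0-r)-(CU^{-5}+q^2\tau)|r-r_0| .
\]
So there is a constant $C_1$ such that $r=1/2$ if $\lambda\ge C_1U^{-5}$, and $r=1/3$ if $\lambda\le-C_1U^{-5}$. Taking $\tau=0$ proves the statement about the ends of $J$.

Now take $\tau=U^{-3q}$. The densities of the minimizers form the subdifferential of the convex function $\lambda\mapsto-f_*$. Hence for some $|\lambda_*|\le C_1U^{-5}$ there is a minimizer of density $\rho$. It gives $b$ the mean $\bar b(\rho)=0$, so it is $P_\rho$. Every invariant $P$ of density $r$ then satisfies
\[
P(f_{\lambda_*})-P_\rho(f_{\lambda_*})\ge\tau P(b)\ge\tau|r-\rho| .
\]
Thus $[\lambda_*-\tau,\lambda_*+\tau]\subset I_\rho$, which proves (a).

For (b), let $P$ minimize $f_\lambda-\tau b$ and have density $r$. Minimality of $P_\rho$ at $\lambda\pm\delta$ and Lemma \ref{balanced} give
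\[
P(f_\lambda)-P_\rho(f_\lambda)\ge\delta|r-\rho|\ge\tau\bar b(r)=\tau P(b).
\]
Since $P_\rho(b)=0$, the measure $P_\rho$ is a minimizer too. \qed

\medskip
From now on $\lambda$, $\delta$ and $\tau$ are as in Lemma \ref{plateau}(b). We can now prove the Peierls estimate, in a local form.

\begin{lemma}\label{peierls}
For every integer $\ell\ge\max(q,24d)$ we have $h\sim{\rm const}+\Phi+\Psi$, where $\|\Psi\|_*\le Ce^{-c\ell}$. The function $\Phi$ depends only on $Q_\ell$, vanishes when $S$ agrees there with an element of $\G_\rho$, and satisfies
\[
\Phi\ge\tfrac12U^{-3}D+\tau b .
\]
\end{lemma}

\pf{Proof}
By (\ref{sub}) and Lemma \ref{plateau}, $f_\lambda\sim{\rm const}+\tau b+\phi$, and $\phi$ vanishes on the translates of $w^\rho$. Let $\phi_k(w)$ be the minimum of $\phi$ over the words that share $w_0,\dots,w_{k-1}$ with $w$. Put $\tau b+\phi_\ell$ into $\Phi$. Put the differences $\phi_{k+1}-\phi_k$ with $k\ge\ell$, which are at most $C2^{-k}$, into $\Psi$.

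It remains to treat $h-f_\lambda$, for which we use (\ref{low}). The terms $U^{1-n}(h_n-\hat h_n)$ with $n>\ell/4d$ are sums over walks, and we put them into $\Psi$. To each of those with $6\le n\le\ell/4d$ we add $U^{1-n}$ times the right side of (\ref{row}). To $U^{-3}\chi_4$ we add the bound on its absolute value. The resulting functions are nonnegative and vanish in the absence of defects, and we put them into $\Phi$. What we have added is equivalent to $CU^{-3}\chi_1+CU^{-5}D$, and this must be subtracted again. The first term of $f_\lambda$ is equivalent to a local function between $0$ and $U^{-3}(2\chi_1+\chi_3)$. What is left therefore vanishes when $D=0$ and is at least
\[
(2U^{-1}-CU^{-3})\chi_1+16U^{-3}\chi_2+3U^{-3}\chi_3-CU^{-5}D\ \ge\ \tfrac12U^{-3}D .
\]
We put it into $\Phi$ as well. Elements of $\G_\rho$ have no defects, and their rows are translates of $w^\rho$, so $\Phi$ vanishes on them. \qed

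\medskip
Letting $\ell\to\infty$ gives the familiar form of the estimate. If $S$ differs from $G\in\G_\rho$ at finitely many sites, then
\begin{equation}\label{usual}
\sum_x\bigl[h(\theta_xS)-h(\theta_xG)\bigr]\ge\sum_x\bigl(\tfrac12U^{-3}D+\tau b\bigr)(\theta_xS).
\end{equation}
By Lemma \ref{cube}, the right side is at least $c\tau q^{-d}$ times the number of cubes $x+Q_q$ on which $S$ agrees with no element of $\G_\rho$.

We now bring in the temperature. Put $K=\beta/U^3$. By increasing $C_0$ in (\ref{temp}) we can make $K$ exceed any fixed multiple of $\log(1/\tau)$, and hence of $q\log U$. With a small constant $\kappa$ to be fixed in Lemma \ref{contour}, choose
\[
\ell\equiv1\pmod{2q},\qquad e^{\kappa K}\le\ell\le2e^{\kappa K}.
\]
Then $\ell\tau\ge1$. Divide $\Z^d$ into \emph{blocks} of side $\ell$, centered at the points of $\ell\Z^d$. We index them by $\Z^d$ and use the maximum norm for distance and adjacency of blocks. Let $\Sigma$ be the group generated by the translations in $\ell\Z^d$ and the signed permutations of the coordinates. It maps blocks to blocks. Because $\ell\equiv1\pmod q$, it acts transitively on $\G_\rho$. We average $\Phi$ and $\Psi$ over the signed permutations. Lemma \ref{peierls} remains true with $\tau/2d$ in place of $\tau$.

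Collect the translates of the terms of $\beta(\Psi+h^{\rm th})$ according to the set $Y$ of blocks that their support meets, and call the sums $V_Y$. Subtract from each $V_Y$ its maximum, so that $V_Y\le0$. A connected set $X$ of sites meets a connected set of at most $C(1+|X|/\ell)$ blocks. By (\ref{thermal}) and Lemma \ref{peierls}, for every block $j$,
\[
\sum_{Y\ni j}e^{K|Y|}\|V_Y\|_\infty\le C\beta\ell^de^{CK}\bigl(e^{-c\ell}+Ue^{-KU^4/8}\bigr)\le\tfrac12 .
\]
We will need to perturb $V$, so we allow any complex family, indexed by connected sets $Y$, with
\begin{equation}\label{small}
\sum_{Y\ni j}e^{K|Y|}\|V_Y\|_\infty\le1\qquad\mbox{for all }j .
\end{equation}

Expand $\prod_Ye^{-V_Y}$ as a sum over collections $\mathcal A$ of sets $Y$. The pair $(S,\mathcal A)$ receives the weight
\[
\zeta(S,\mathcal A)=e^{-\beta\sum_x\Phi(\theta_xS)}\prod_{Y\in\mathcal A}\bigl(e^{-V_Y(S)}-1\bigr).
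\]
A block is \emph{correct} if $S$ agrees with an element of $\G_\rho$ on the union of the block and its neighbors. Then $\Phi$ vanishes throughout the block. Adjacent correct blocks see the same element. A block is \emph{bad} if it is incorrect or belongs to some $Y\in\mathcal A$. A \emph{contour} is a pair $(S,\mathcal A)$ whose set $\Gamma$ of bad blocks, its support, is finite, nonempty and connected. On each component of $\Gamma^c$ the configuration equals one element of $\G_\rho$. The element on the infinite component is the \emph{type} of the contour.

\begin{lemma}\label{contour}
There is a constant $c_1>0$ such that the sum of $|\zeta|$ over the contours of given type and support $\Gamma$ is at most $e^{-c_1K|\Gamma|}$.
\end{lemma}

\pf{Proof}
Let $n$ be the number of incorrect blocks. Let $R$ be the set of sites at which the rule of Lemma \ref{geom}(b) fails. The sites of $R$ lie in incorrect blocks. The configuration is determined by its type and by $R$: it agrees with its type when $x_2$ is very negative, and the rule together with $R$ gives each layer from the two before it.

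By Lemma \ref{cube} and $\ell\tau\ge1$, the sum of $\Phi$ within distance $C\ell$ of an incorrect block is at least $U^{-3}/2$. Also, $|R|$ is at most $5^d$ times the number of defect sites. So, with a constant $c_2\in(0,1]$ that does not depend on $\kappa$,
\[
\beta\sum_x\Phi(\theta_xS)\ge c_2K(n+|R|).
\]
Since $|\Gamma|\le n+\sum_{Y\in\mathcal A}|Y|$, this gives
\[
|\zeta|\le e^{-c_2K|\Gamma|}\,e^{-c_2K|R|}\prod_{Y\in\mathcal A}2e^{K|Y|}\|V_Y\|_\infty .
\]
By (\ref{small}), the sum of the product over $\mathcal A$ is at most $e^{2|\Gamma|}$. The sum of $e^{-c_2K|R|}$ over $R$ is at most $\exp(\ell^de^{-c_2K}|\Gamma|)$. This is at most $e^{|\Gamma|}$ if we take $\kappa=c_2/2d$. The lemma follows with $c_1=c_2/2$. \qed

\medskip
What remains is a symmetric version of Pirogov-Sinai theory \cite{zah}. We give the argument because the constants must not depend on $q$. Let $\Lambda$ be a finite set of blocks with connected complement, and let $\partial\Lambda$ be the set of outside blocks adjacent to it. Let $Z_G(\Lambda)$ be the sum of $\zeta$ over the pairs with $S=G$ off $\Lambda$ whose bad blocks have distance at least $2$ from $\Lambda^c$. The usual decomposition into exterior contours and their interiors \cite[Sections 7.2 and 7.3]{fv} writes $Z_G(\Lambda)$ as the partition function of a gas of polymers. The polymers are connected sets $\Gamma$ of blocks, at distance at least $2$ from each other and from $\Lambda^c$. Their weights are
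\begin{equation}\label{polymer}
W_G(\Gamma)=\sum\zeta(S,\mathcal A)\prod_{\Lambda'}\frac{Z_{G'}(\Lambda')}{Z_G(\Lambda')}.
\end{equation}
The sum is over contours of type $G$ and support $\Gamma$. The product is over the finite components $\Lambda'$ of $\Gamma^c$, and $G'$ is the element of $\G_\rho$ that $S$ equals on $\Lambda'$.

We use the Koteck\'y-Preiss theorem \cite{kp} in the following form. Suppose that $|W(\Gamma)|\le e^{-a|\Gamma|}$, with $a$ larger than a constant depending on $d$. Then the partition function does not vanish, and its logarithm is a sum over clusters of polymers. The absolute values of the terms whose cluster contains a given block, each multiplied by the exponential of the total size of the cluster, add up to at most $e^{-a/2}$.

Suppose that $V$ satisfies (\ref{small}) and is invariant under $\Sigma$. We show by induction on $|\Lambda|$ that $Z_G(\Lambda)\ne0$ and
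\begin{equation}\label{ratio}
|Z_{G'}(\Lambda)/Z_G(\Lambda)|\le e^{|\partial\Lambda|}\qquad\mbox{for all }G,G'\in\G_\rho .
\end{equation}
Keep only those polymers for which every $\Lambda'$ in (\ref{polymer}) has fewer blocks than $\Lambda$. This includes all the polymers that occur in $Z_G(\Lambda)$. Since $\sum|\partial\Lambda'|\le3^d|\Gamma|$, the induction hypothesis and Lemma \ref{contour} give
\begin{equation}\label{Wbound}
|W_G(\Gamma)|\le e^{-c_1K|\Gamma|/2}.
\end{equation}
Share the term of each cluster equally among its blocks, and let $p_G(j)$ be the total received by block $j$. With $\varepsilon=e^{-c_1K/4}$ we have $|p_G(j)|\le\varepsilon$ and
\[
\Bigl|\log Z_G(\Lambda)-\sum_{j\in\Lambda}p_G(j)\Bigr|\le C\varepsilon|\partial\Lambda| .
\]
Moreover $p_{gG}(gj)=p_G(j)$ for $g\in\Sigma$. So $p_G$ has period $q$ in each direction, and by transitivity its mean $\bar p$ does not depend on $G$. Tile the set of all blocks by cubes of $q^d$ blocks. At most $|\partial\Lambda|$ of these cubes meet both $\Lambda$ and $\Lambda^c$. Hence
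\[
\bigl|\log Z_G(\Lambda)-\bar p\,|\Lambda|\bigr|\le Cq^d\varepsilon|\partial\Lambda|\le\tfrac12|\partial\Lambda| .
\]
This proves (\ref{ratio}), and so (\ref{Wbound}) holds for all polymers.

Return to the physical $V\le0$. The weights $\zeta$ are then nonnegative, so $Z_G(\Lambda)$ normalizes a probability measure. Its marginal $\nu_{G,\Lambda}$ on $S$ is a finite volume Gibbs distribution with boundary condition $G$, from which the terms $V_Y$ that reach the boundary are omitted. Its limit points as $\Lambda\uparrow\Z^d$ are therefore Gibbs states. If $S_x\ne G_x$, the support of some exterior contour contains or surrounds the block of $x$. A given $\Gamma$ is such a support with probability at most $W_G(\Gamma)$. Summing (\ref{Wbound}) gives (\ref{close}).

Next let $O_1$ and $O_2$ be functions of the sites in connected sets $Y_1$ and $Y_2$ of blocks. Add $s_iO_i$ to $V_{Y_i}$, where $s_1$ and $s_2$ are small complex numbers. Each $Z_G(\Lambda')$ is multiplied by the expectation, in a probability measure, of a function uniformly close to $1$. So (\ref{ratio}) holds with an extra factor $4$, and (\ref{Wbound}) is still true.

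Thus $\log\nu_{G,\Lambda}(e^{-s_1O_1-s_2O_2})$ is a sum over the clusters that meet or surround $Y_1$ or $Y_2$. It converges, uniformly in $s_1$ and $s_2$, as $\Lambda\uparrow\Z^d$. Hence $\nu_G=\lim\nu_{G,\Lambda}$ exists, and $g\nu_G=\nu_{gG}$ for $g\in\Sigma$. Only clusters that meet or surround both $Y_1$ and $Y_2$ contribute to the mixed derivative in $s_1$ and $s_2$. Their size is at least a constant times the distance between $Y_1$ and $Y_2$. Cauchy's estimate then gives exponential decay of the covariance. In particular $\nu_G$ is mixing under the translations in $q\ell\Z^d$.

To see that there are no other periodic states, we use a symmetrization argument like that of \cite{gms}. Let $O$ be a local function, and add $s\sum_{g\in\Sigma}O\circ g$ to the interaction $V$. For small complex $s$ the new family satisfies (\ref{small}) and is invariant under $\Sigma$. So the cluster expansion converges, and the pressure is analytic in $s$ near $0$. Every Gibbs state that is invariant under the block translations is a tangent functional to the pressure \cite[Chapters 15 and 16]{geo}. It follows that all $\Sigma$-invariant Gibbs states give $O$ the same expectation. Since $O$ is arbitrary, the only such state is $\bar\nu=|\G_\rho|^{-1}\sum_G\nu_G$.

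A periodic Gibbs state $\nu$ has a finite orbit under $\Sigma$, and the average over this orbit must be $\bar\nu$. So $\nu$ has a density with respect to $\bar\nu$. The $\nu_G$ are distinct by (\ref{close}), and they are ergodic under a common lattice of periods of $\nu$ and the $\nu_G$. Hence they are mutually singular, and the density is almost surely constant under each of them. So $\nu$ is a convex combination of the $\nu_G$.

Finally, let $g$ be any lattice symmetry. Then $g\nu_G$ is a periodic Gibbs state that is mixing, so it is one of the $\nu_{G'}$. By (\ref{close}), $G'=gG$. This completes the proof of Theorem \ref{main}. \qed

\pf{Proof of Theorem \ref{stair}}
For rational $r$, the measure $P_r$ is the law of the word $w_k=\lfloor kr+t\rfloor-\lfloor(k-1)r+t\rfloor$ with $t$ uniform in $[0,1)$. The letters $w_1,\dots,w_m$ are constant on the cells into which the lines $kr+t\in\Z$, $0\le k\le m$, cut the $(r,t)$ strip. These lines cross only where $r$ has denominator at most $m$. Over a given $r$ there are at most $m+1$ cells, and their heights have slope at most $m$. So for a function $O$ of $m$ consecutive letters, $P_r(O)$ is affine in $r$ between consecutive fractions of denominator at most $m$. It is Lipschitz with constant $m(m+1)\|O\|_\infty$.

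Let $q_0\ge6$, and let $\rho<\rho'$ be consecutive among the fractions in $[1/3,1/2]$ of denominator at most $q_0$. On $[\rho,\rho']$, the function $\bar v(r)=P_r(v)$ is the sum of an affine function and a function with Lipschitz constant at most
\[
\sum_{n\ge q_0}(n+2)^2(4d)^nU^{1-n}\le U^{-q_0/2}.
\]
For rational $r\in(\rho,\rho')$ and $\lambda\in I_r$, minimality gives
\[
\frac{\bar v(r)-\bar v(\rho)}{r-\rho}\le\lambda\le\frac{\bar v(\rho')-\bar v(r)}{\rho'-r}.
\]
So all these $I_r$ lie in one closed interval of length $2U^{-q_0/2}$. As $r\to\rho$ we have $P_r\to P_\rho$ weakly, so this interval meets $I_\rho$. In the same way it meets $I_{\rho'}$. Together with Lemma \ref{plateau}(a), this shows that the plateaus with $q\le q_0$ cover $J$ except for at most $q_0^2$ gaps, each of length at most $2U^{-q_0/2}$.

Take $q_0=\lfloor\beta/(4C_0U^3\log U)\rfloor$ and $\delta=U^{-3q_0}$. Then (\ref{temp}) holds for all $q\le q_0$. The exceptional set has measure at most $2q_0^2(U^{-q_0/2}+\delta)\le U^{-q_0/4}\le e^{-c\beta/U^3}$. \qed

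\pf{Proof of Corollary \ref{ground}}
Extend a configuration on the torus periodically. At a fixed number of ions, its neutral ground state energy is a constant plus the sum of $h$ over a period cell, plus the contribution of the walks that wind around the torus. The last is at most $2L^dU(4d/U)^L$ in absolute value. The $h_n$ are invariant under $S\mapsto1-S$, so we may assume $\rho\le1/2$.

Let $\lambda$ be the midpoint of $I_\rho$ and $\delta=U^{-3q}$, so that $\tau=q^{-2}U^{-3q}$. If $S\notin\G_\rho$, Lemma \ref{cube} gives a site with $D=1$ or $b\ge1$. By Lemma \ref{peierls} with $\ell\to\infty$, the sum of $h$ for $S$ then exceeds its value on $\G_\rho$ by at least $\tau$. Since $L\ge4q\ge8$,
\[
4L^dU(4d/U)^L/\tau\le C^LU^{-L/8}<1 ,
\]
so the winding walks cannot make up the difference. The elements of $\G_\rho$ have equal energies by symmetry. \qed

\section*{Appendix}

In this appendix we derive (\ref{walks}), (\ref{thermal}) and (\ref{low}), and we prove Lemma \ref{exchange}.

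The expansion in walks is that of \cite{gjl,lem}. Let $T$ be the adjacency matrix of a finite volume. The spectrum of $T-US$ lies within $2d$ of $-U$ and $0$, and the number of eigenvalues near $-U$ is the number of ions. Let $\varphi$ be analytic on the closed discs of radius $U/8$ about these two points. Expanding $\log\det(z+US-T)$ and integrating by parts gives
\[
{\rm Tr}\,\varphi(T-US)=\sum_x\varphi(-US_x)+\sum_{n\ge1}\frac1n\oint\varphi'(z)\,{\rm Tr}\bigl[(z+US)^{-1}T\bigr]^n\,\frac{dz}{2\pi i},
\]
where the integral is over both circles. The trace on the right is a sum over closed walks.

The free energy of the electrons corresponds to $\varphi(z)=-\beta^{-1}\log(1+e^{-\beta(z-\mu_e)})$. This equals $z-\mu_e$ on the left disc and $0$ on the right disc, up to an analytic remainder. For $\beta\ge1$ the remainder and its derivative are at most $2e^{-\beta U/8}$. The main part gives the neutral ground state energy minus $\mu_eN$. In it, a walk of even length $n$ with $m$ visits to ions has weight $1/n$ times the residue of $(z+U)^{-m}z^{m-n}$ at $-U$. This residue is $(-1)^m\binom{n-2}{m-1}U^{1-n}$, which gives (\ref{walks}). In the remainder a walk has weight at most $Ue^{-\beta U/8}(8/U)^n$, which gives (\ref{thermal}).

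At second order each bond with exactly one ion contributes $-1$, so $h_2\sim-2dS_0+2\chi_1$. At fourth order, suppose first that no two ions are adjacent. Then $m\le2$, and the summand in (\ref{walks}) equals $-m+4\cdot{\bf1}[m=2]$. There are $12d^2-6d$ closed walks of four steps from a site. In a period cell, the number of walks with $m=2$ is $2\sum_{x,y}S_xS_y\bigl((T^2)_{xy}\bigr)^2$. So the sum of $h_4$ over the cell is
\[
(6d-4d^2)N+16N'+4N'' ,
\]
where $N'$ counts pairs of ions at opposite corners of a plaquette, and $N''$ counts pairs at the two ends of a straight triple.

In a plaquette or a triple, the number of such pairs is the number of ions, minus one, plus the indicator that it is empty. A site lies in $2d(d-1)$ plaquettes and $3d$ triples. The coefficient of $N$ thus becomes $6d-4d^2+32d(d-1)+12d=28d^2-14d$. For a general configuration these identities fail only on walks, plaquettes and triples that contain adjacent ions. Collecting the errors in $\chi_4$, we get
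\[
h_4\sim{\rm const}+(28d^2-14d)S_0+16\chi_2+4\chi_3+\chi_4 ,
\]
and (\ref{low}) follows.

\pf{Proof of Lemma \ref{exchange}}
Let $t=|e^{ik_1}+\dots+e^{ik_d}|\le d$, and let $\langle\cdot\rangle$ be the average over $k\in[0,2\pi]^d$. A closed walk of $m$ steps on $\Z$ is the projection of $\langle t^m\rangle\ge1$ closed walks on $\Z^d$ with a given starting point. Put $\eta=t/U$, $g_1=1/z$ and $g_0=1/(z-1)$. The weight of such a walk $\gamma$ is
\[
\Bigl\langle\frac Um\int\eta^m\prod_{j=1}^mg_{w_{\gamma(j)}}\,\frac{dz}{2\pi i}\Bigr\rangle ,
\]
with the integral taken upward along any vertical line in the strip $1/8\le{\rm Re}\,z\le7/8$. All estimates below are uniform in this strip.

Let $M_A(z)$ be the sum over walks in the half line $A$ from its first site to itself, with a factor $\eta$ for each step and $g_0$ or $g_1$ for each visit. If $A$ begins with the letter $a$, then
\begin{equation}\label{weyl}
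M_A^{-1}=g_a^{-1}-\eta^2M_{\theta A},\qquad M_A=g_a\bigl(1+O(\eta^2)\bigr).
\end{equation}
Sort the walks by the number $j$ of times they cross the central bond from left to right, and start them at one of these crossings. Their total is $\sum_j(\eta^2M_AM_B)^j/j$, so
\[
\mathcal E(A,B)=-\Bigl\langle U\int\log(1-\eta^2M_AM_B)\,\frac{dz}{2\pi i}\Bigr\rangle .
\]
Combining the four logarithms, the left side of the lemma equals
\[
\Bigl\langle U\int\log(1-\xi)\,\frac{dz}{2\pi i}\Bigr\rangle,\qquad
\xi=\frac{\eta^2(M_A-M_{A'})(M_B-M_{B'})}{(1-\eta^2M_AM_{B'})(1-\eta^2M_{A'}M_B)}=O(\eta^2).
\]

By (\ref{weyl}), $M_A-M_{A'}=(1+O(\eta^2))/(z(1-z))$. If $B$ and $B'$ begin with the same letter, then $M_B-M_{B'}=\eta^2M_BM_{B'}(M_{\theta B}-M_{\theta B'})$. We apply this once for each letter of $u$, and then use the previous formula. Let $\alpha n-1$ be the number of ones in $u$. We obtain $-\log(1-\xi)=\eta^{2n-2}e^{2nF(z)}$, where
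\[
F(z)=-\alpha\log z-(1-\alpha)\log(1-z)+\psi(z).
\]
The function $\psi$ is analytic, real on the real axis, and $O(U^{-2})$ uniformly in $n$. Since $0u0$ has at least $\lfloor n/3\rfloor$ ones and $1u1$ has at most $(n+1)/2$, we have $1/3\le\alpha\le1/2$. It now suffices to show that
\begin{equation}\label{saddle}
\int_{-\infty}^\infty e^{2nF(x+iy)}\,dy\ge c .
\end{equation}
The integral is real and does not depend on $x$.

By Cauchy's estimates, the first three derivatives of $\psi$ are $O(U^{-2})$ for $1/4\le{\rm Re}\,z\le3/4$. On the real axis $F-\psi$ has second derivative at least $1$, and its minimum, at $\alpha$, exceeds $0.6$. So $F$ has a real critical point $x=\alpha+O(U^{-2})$, and $F(x)\ge1/2$. We integrate along the line through this point.

Because $\psi'(x)$ is real, ${\rm Re}\,\psi(x+iy)-\psi(x)=O(U^{-2}\min(y^2,1))$. The real part of $F-\psi$ falls by at least $\frac12\log(1+y^2)$ between $x$ and $x+iy$. Also $F'(x)=0$, $F''(x)$ is real, and $F''$ and $F'''$ are bounded on the line. Therefore
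\[
-Cy^2\le{\rm Re}\,F(x+iy)-F(x)\le-\tfrac14\log(1+y^2),\qquad|{\rm Im}\,F(x+iy)|\le C|y|^3 .
\]
Using $\cos s\ge1-|s|$, we find for $n\ge6$ that the integral in (\ref{saddle}) is at least
\[
e^{2nF(x)}\int\Bigl(e^{-Cny^2}-Cn|y|^3(1+y^2)^{-n/2}\Bigr)dy\ \ge\ e^{2nF(x)}\bigl(cn^{-1/2}-Cn^{-1}\bigr).
\]
This proves (\ref{saddle}) for all $n$ above some $n_0$ that does not depend on $U$. For $n\le n_0$, the integral with $\psi=0$ equals $2\pi\binom{2n-2}{2\alpha n-1}\ge2\pi$, and $\psi$ changes it by $O(U^{-2})$. So (\ref{saddle}) holds for every $n$ once $U_0$ is large. The left side of the lemma is then at most $-cU\langle\eta^{2n-2}\rangle\le-cU^{3-2n}$. \qed

\end{document}
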